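# The stable indecomposability of the based loop groups of $E_8$ and $\mathrm{Spin}(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The based loop group of $SU(n)$ splits stably as an infinite wedge. By work of Hopkins, Hubbuck and Iriye, those of $Sp(n)$ ($n\ge2$), $G_2$, $F_4$, $E_6$ and $E_7$ do not split at all. We prove that $\Omega E_8$ is stably indecomposable, which completes the exceptional groups. We prove the same for $\Omega\mathrm{Spin}(N)$ for all $N\ge 27$, apart from eight values around each power of $2$. The proof compares several lattices in the rational Pontryagin ring, all derived from $K$-theory.

**Contents.** 1. Introduction. 2. Background. 3. The weight system of an idempotent. 4. The lattice $K^0$ and its symmetries. 5. Computation of the weight system for $E_8$. 6. Computation of the weight system for $\mathrm{Spin}(N)$. 7. Proof of the main theorem.

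## 1. Introduction

Let $G$ be a compact, simply connected, simple Lie group, and let $\Omega G$ be its group of based loops. Bott showed that $\Omega G$ is built from even-dimensional cells, and it is an old problem to decide whether these cells come apart after suspension. For $G=SU(n)$ they do, by a theorem of Mitchell and Richter (see [5, 6]). In 1984 Hopkins [7] found that $\Omega Sp(2)$ and $\Omega Sp(3)$ are stably indecomposable. Hubbuck [8] added $\Omega G_2$ and $\Omega F_4$, and Iriye added $\Omega E_6$ and $\Omega E_7$ [9] and $\Omega Sp(n)$ for all $n\ge2$ [10]. The loop spaces of $\mathrm{Spin}(7)$ and $\mathrm{Spin}(8)$ do split at $2$, because these groups have $S^7$ as a factor at that prime. This leaves $E_8$ and the groups $\mathrm{Spin}(N)$ with $N\ge9$. To our knowledge none of them has been decided.

In this paper we settle $E_8$ and almost all of the spin groups.

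**Theorem 1.1.** *Let $G=E_8$, or let $G=\mathrm{Spin}(N)$, where $N\ge27$ lies in none of the intervals $[2^k-5,\,2^k+2]$. Then every self-map of the $2$-local spectrum $\Sigma^\infty\Omega G$ which is an isomorphism on $H_2$ is an equivalence. In particular, $\Omega G$ is stably indecomposable, both at $2$ and integrally.*

Together with [8, 9], this shows that the loop group of every exceptional Lie group is stably indecomposable. We do not decide the cases $9\le N\le26$, nor those in the excluded intervals.

The proof runs as follows. A stable summand gives an idempotent $e$ on $H_*(\Omega G;\mathbb Q_2)$ which preserves the $K$-theory lattice. We degenerate the mod $2$ homology as far as $e$ allows, and record the result in a combinatorial object, the *weight system* of $e$. Every $e$-stable Hopf lattice has the same weight system, so comparing lattices produces symmetries of it. The main new ingredient is a lattice $K^0$, slightly larger than $K$-theory, which yields a degree-lowering *shift*. We show that the shift and the symmetries force $e$ to be triangular in a basis of square-free monomials, with diagonal entries depending only on the number of factors. A congruence coming from $\mathbb{CP}^\infty$ then makes all these entries equal.

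Some of these ideas have known relatives. Maximal degeneration is modelled on passing to a closed orbit in invariant theory [11], and our permutations are relative positions of flags in the sense of Bruhat. The lattice $K^0$ reflects the disconnectedness of regular unipotent centralizers in bad characteristic [15], which is related to $K_0(\Omega G)$ by [2]. A similar shift appears in the expansion of $K$-theoretic Schur $Q$-functions in [4]. We use no results from these four papers.

**Notation and standard facts.**

- *All degrees are halved:* degree $d$ means homological degree $2d$. Thus $Sq^{2k}$, acting dually on homology, lowers degree by $k$.
- $H=H_*(\Omega G;\mathbb Z_2)$ and $R=H\otimes\mathbb Q$. The module $H$ is free in each degree, and $R$ is polynomial on primitive classes whose degrees are the exponents of $G$ [3]. The largest exponent is $h$.
- A bar denotes reduction modulo the maximal ideal of the coefficient ring.
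- A *simple system* in an algebra is a family $(x_m)$ whose square-free monomials $x_I=\prod_{m\in I}x_m$ form a basis.
- $\delta_m$ is the indicator function of $m$.

## 2. Background

### 2.1. The $K$-theory lattice

The Chern character embeds $K=K_0(\Omega G)\otimes\mathbb Z_2$ in $R$ as a sub-bialgebra. The degree $d$ terms of the elements of $F_dK=K\cap R_{\le d}$ form $H_d$. If $y=y_d+y_{d-1}+\cdots\in F_dK$, then by [1]
$$2y_{d-1}\in H,\qquad 2y_{d-1}\equiv Sq^2y_d\pmod 2.\tag{2.1}$$

The map $\Omega G\to\mathbb{CP}^\infty$ classifying a generator of $H^2$ induces a ring map $\rho:R\to\mathbb Q_2[t]$. It sends a generator $\beta\in H_1$ to $t$, sends $H$ to divided power polynomials, and sends $K$ to integer-valued polynomials.

For $q=2^j\ge2$, let $\theta_q$ be the sum over $k$ of the Milnor basis elements $Sq(0,\dots,0,2k)$, with $2k$ in place $j$ [13]. It is multiplicative, and sends a first Chern class $x$ to $x+x^q$. It therefore acts on $\bar H$ as an automorphism of the ungraded Hopf algebra.

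We call an idempotent $e$ of $R$ *admissible* if it preserves degree, preserves $K$ (hence $H$), and commutes with the Steenrod operations on $\bar H$. We fix such an $e$. It is not assumed to be multiplicative.

### 2.2. The group $E_8$

We use the following results of Kono and Kozima [12], with subscripts halved. First,
$$\bar H=\Lambda(b_1,b_2,b_4,b_7)\otimes\mathbb F_2[b_8,b_{11},b_{13},b_{14},b_{17},b_{19},b_{23},b_{29}],$$
where the generators of odd degree are primitive. The primitives of degree less than $32$ are spanned by $b_1,b_7,b_{11},b_{13}$ and the Steenrod submodule
$$P=\langle b_8^2,\ b_{17},\ b_{19},\ b_{23},\ b_{11}^2,\ b_{13}^2,\ b_{14}^2,\ b_{29}\rangle .$$
Modulo decomposables, $Sq^2b_8\equiv b_7$ and $Sq^2b_{14}\equiv b_{13}$. Finally,
$$Sq^4b_{13}=b_{11},\quad Sq^8b_{11}=b_7,\quad Sq^2b_{29}=b_{14}^2,$$
$$Sq^8b_{23}=b_{19},\quad Sq^4b_{19}=b_{17},\quad Sq^2b_{17}=b_8^2 .$$

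Since $\pi_i(E_8)=0$ for $4\le i\le14$, the map $\Omega E_8\to\mathbb{CP}^\infty$ is a homology isomorphism in degrees $\le6$ and onto in degree $7$. We may take $b_i$, for $i=2,4,8$, to be $b_{i/2}^2/2$, and $b_7$ to generate $\ker\rho\cap H_7$. Then $b_7$ is integrally primitive, so $b_7^2/2$ has reduced coproduct $b_7\otimes b_7$. It is detected by the square of a primitive mod $2$ cohomology class, so it is indecomposable, and we take it as $b_{14}$.

For $E_8$ we put $E=\{1,2,4,7\}$, $E_0=\{1,2\}$, $\ell=4$ and $s=4$.

### 2.3. The group $\mathrm{Spin}(N)$

Put $n=\lfloor N/2\rfloor$ and $a=\lceil N/2\rceil$, so that $h=2a-3$. The hypothesis of Theorem 1.1 says that
$$2^{s-1}+2\le a\le 2^s-3\quad\text{for some }s\ge5.\tag{2.2}$$

Let $Q$ be the quadric of oriented planes in $\mathbb R^N$. Rotation in a plane gives, after translation, a map $Q\to\Omega\mathrm{Spin}(N)$. Bott [3] proved that the image of $H_*(Q)$ generates $H$.

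Let $x=c_1(\mathcal O(-1))$, and let $w$ be, up to sign, the class of a maximal linear subspace. The classes $x^i$ and $wx^i$ with $0\le i<n$ form a basis of $H^*(Q)$. For $N$ odd, $w=x^n/2$. For $N$ even, $w=(x^{n-1}+\eta)/2$, where $x\eta=0$ and $\eta^2=(-1)^{n-1}x^{2n-2}$. Write Bott's map as
$$\mathbf g=\sum_{i=0}^{n-1}\sigma_i\,x^i+\sum_{\mu=a}^{N-1}\tau_\mu\,wx^{\mu-a}\ \in\ H\otimes H^*(Q).$$
Here $\sigma_0=1$, $\deg\sigma_i=i$ and $\deg\tau_\mu=\mu-1$. We take $\beta=\sigma_1$.

Reversing orientation negates $x$ and $\eta$ and inverts $\mathbf g$. So $\log\mathbf g$ involves only $\eta$ and the odd powers of $x$, and its coefficients are free generators of $R$. In degree $2k$, the same symmetry gives
$$\sigma_k^2\equiv\sum_{i=0}^k\sigma_i\,\tau_{2k+1-i}\pmod2\qquad(1\le k<n),$$
where $\tau_\mu=0$ for $\mu<a$. For $2k\le a-2$ it gives $\sigma_k^2/2=\pm\sigma_{2k}+{}$decomposables.

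Put $E=\{k\ge1: 2k\le a-2\}$, $E_0=\{1\}$ and $\ell=2$. Comparing Poincaré series, we obtain two descriptions of $\bar H$.

- It is exterior on the $\sigma_k$ with $k\in E$, and polynomial on the other $\sigma_k$ and on the $\tau_\mu$ with $\mu$ even.
- It has a simple system consisting of the *blocks* $B_{-1}=\{\sigma_1,\dots,\sigma_{n-1}\}$ and $B_i=\{\tau_a^{2^i},\dots,\tau_{N-1}^{2^i}\}$ for $i\ge0$.

A maximal linear subspace has normal bundle $a\mathcal O(1)-\mathcal O(2)$, so $wx^{\mu-a}$ transforms like $x^\mu$ under the Steenrod operations. Hence each block spans a $\theta_q$-stable space. This space is dual to the span of the $x^j$, $j\in J$, modulo higher powers, where $J=[1,n-1]$ for $B_{-1}$ and $J=[a,N-1]$ otherwise.

Now put $Y=e^x-1$. The ring $K^0(Q)$ has a basis consisting of the $Y^i$, $i<n$, and a flag of linear subspaces. If $\Pi$ is the subspace of codimension $n$, then $Y^n=\pm(2+Y)[\Pi]$, since a linear section of $Q$ can be taken to be $\Pi$ doubled. The coordinates of $\mathbf g$ in this basis are lifts $\tilde\sigma_i,\tilde\tau_\mu\in K$ of $\sigma_i,\pm\tau_\mu$. If a ring map out of $R$ sends $\mathbf g$ to $\sum c_iY^i$, then it sends
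$$\tilde\sigma_i\mapsto c_i,\qquad \tilde\tau_{i+1}\mapsto\pm(2c_i+c_{i-1})\quad(i>n),\qquad\tilde\tau_{n+1}\mapsto\pm2c_n,\tag{2.3}$$
and $\tilde\tau_n\mapsto0$ if $N$ is even.

### 2.4. Common features

**Lemma 2.1.** *In both cases the following hold.*

1. *The generators of $\bar H$ have as degrees the exponents of $G$ and the numbers $2i$, $i\in E$.*
2. *Let $i\in E$, and let $b\in H_i$ be indecomposable mod $2$. Then $b^2/2$ lies in $H$ and is indecomposable mod $2$. If $i\notin E_0$, then $Sq^2(b^2/2)$ is also indecomposable.*
3. *$\binom\beta j\in K$ for $j\le\ell$, and $2^s<h<2^{s+1}$.*

*Proof.* We have seen (1), and (2) for one choice of $b$. Elements of positive degree $\le\max E$ have square zero mod $2$, so changing $b$ changes $b^2/2$ mod $2$ only by decomposables. For (3), note that $\Omega G\to\mathbb{CP}^\infty$ is a homology isomorphism in degrees $\le\ell$. ∎

## 3. The weight system of an idempotent

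### 3.1. Maximal filtrations

A *pair* is a connected, commutative and cocommutative Hopf algebra $A$ over $\mathbb F_2$ together with a degree-preserving linear idempotent $e$. We allow a grading by non-negative real numbers, with each $A_{\le d}$ finite-dimensional.

A *filtration* of a pair is given by a homogeneous basis with weights in a totally ordered abelian group $\Gamma$, such that the product, the coproduct and $e$ never decrease weight. The associated graded object $\operatorname{gr}A$ is again a pair, with an extra grading by $\Gamma$. By Borel's theorem (see [14]), it has a simple system $(x_m)_{m\in M}$ of bihomogeneous elements. Their bidegrees are determined by the Poincaré series. We attach two pieces of data to the filtration.

- $W$ is the space of functions $M\to\mathbb R$ obtained by applying additive maps $\mathbb R\times\Gamma\to\mathbb R$ to the bidegrees.
- For finite $I\subset M$, the number $\chi(I)$ is the rank of $e$ on the bihomogeneous component containing $x_I$.

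Any two filtrations have a common adapted basis, so they can be combined lexicographically. The bidegrees of the generators for the combination project onto those for each of the two.

Call a filtration *maximal* if, for every $d$, the group generated by the bidegrees of the $x_m$ of degree $\le d$ has the largest possible rank. Maximal filtrations exist: choose one filtration for each $d$ and combine them successively. This process stabilizes on each $A_{\le d}$.

**Lemma 3.1.** *Let $F$ be maximal and $F'$ arbitrary. There is a degree-preserving bijection between their generators under which $W_{F'}\subset W_F$. If $F'$ is also maximal, it identifies both $W$ and $\chi$.*

*Proof.* Combine $F$ with $F'$. By maximality, the group generated by the combined bidegrees maps isomorphically onto the group for $F$. So the combination has the same $W$ and $\chi$ as $F$. Now project to $F'$. ∎

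The triple $(M,W,\chi)$ of a maximal filtration is the *weight system* of the pair. We call the elements of $M$ *modes*. A *symmetry* is a permutation of $M$ preserving $W$ and $\chi$; it need not preserve degree.

**Lemma 3.2.**

1. *The pairs $A$ and $\operatorname{gr}A$ have isomorphic weight systems, compatibly with degree.*
2. *Suppose $C$ is a pair for each of two compatible gradings, and has a simple system with bidegrees $(d_m,d'_m)$. Then its two weight systems can be identified so that their degree functions are $d_m$ and $d'_m$.*

*Proof.* A filtration can be made homogeneous for an additional grading, without lowering any rank, by combining it with that grading. For (1), homogeneous filtrations of $\operatorname{gr}A$ lift lexicographically to $A$, and filtrations of $A$ induce filtrations of $\operatorname{gr}A$. For (2), take a bihomogeneous maximal filtration for each grading and combine the two. The result is maximal for both. ∎

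From now on $(M,W,\chi)$ is the weight system of $(\bar H,e)$. There is one mode of degree $2^im$ for each exponent $m$ and each $i\ge0$. A mode which is alone in its degree is denoted by that degree.

We say that $m$ is *resolved* if $\delta_m\in W$. Suppose that all modes are resolved. Then the $x_I$ have distinct bidegrees, so $e$ is triangular with diagonal entries $\chi(I)\in\{0,1\}$. In this case we write $m\approx m'$ if $m=m'$ or the transposition $(m\ m')$ is a symmetry. This is an equivalence relation, and symmetries permute its classes.

### 3.2. Symmetries from lattices

Let $\mathbb F$ be a finite totally ramified extension of $\mathbb Q_2$, with integers $\mathcal O$ and maximal ideal $\mathfrak m$. An *order* is an $e$-stable $\mathcal O$-sub-bialgebra $L$ spanning $R\otimes\mathbb F$, whose image modulo $R_{>d}$ is finitely generated for each $d$.

The top-degree terms and the lowest-degree terms of the elements of $L$ span graded orders $L^+$ and $L^-$. Let $F_d\bar L$ and $F^d\bar L$ be the images of $L\cap R_{\le d}$ and $L\cap R_{\ge d}$. These submodules of $L$ are saturated, so the associated graded algebras are $\overline{L^+}$ and $\overline{L^-}$.

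**Lemma 3.3.** *The reduction of any graded order has weight system $(M,W,\chi)$, compatibly with degree. If $L$ is an order with $\bigcap_dF^d\bar L=0$, there is a symmetry $\lambda$ such that the generators of the bigraded algebra of $(F_\bullet,F^\bullet)$ have bidegrees $(\deg m,\deg\lambda m)$.*

*Proof.* Two graded orders have homogeneous bases $(y)$ and $(\varpi^{-\kappa(y)}y)$, where $\varpi$ is a uniformizer. The product, the coproduct and $e$ are integral in both bases. Hence $\kappa$ and $-\kappa$ are filtrations of the two reductions, with the same associated graded pair. Comparing with $H\otimes\mathcal O$ proves the first claim.

For the second, the bigraded algebra is an associated graded pair of both $\overline{L^+}$ and $\overline{L^-}$. Apply Lemma 3.2. ∎

### 3.3. Symmetries from Steenrod operations

Let $(x_m)$ be a homogeneous simple system in $\bar H$. Let $\kappa,\kappa'$ be injective positive weight functions on it, tending to infinity, each of which defines a filtration of the pair. Since $\kappa$ is injective, Lemma 3.2 labels $M$ by the $x_m$. The *leading term* of an element is its term of least weight.

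**Lemma 3.4.** *Let $\pi$ be a permutation of the labels. Suppose there are elements $y_m\in\bar H$ such that $y_m$ has $\kappa'$-leading term $x_{\pi m}$ and $\theta_qy_m$ has $\kappa$-leading term $x_m$. Then $\pi$ is a symmetry.*

*Proof.* Consider two filtrations of the ungraded algebra: that by $\kappa'$, and the preimage under $\theta_q$ of that by $\kappa$. Both are $e$-stable, both define the augmentation-adic topology, and the $y_I$ form a topological basis adapted to both. Their bigraded algebra has generators of bidegree $(\kappa'(\pi m),\kappa(m))$, and is an associated graded pair of both $\operatorname{gr}_{\kappa'}\bar H$ and $\operatorname{gr}_\kappa\bar H$.

Lemma 3.2 thus gives an isomorphism between the weight systems of these two pairs, matching $\pi m$ with $m$. The same argument with the identity in place of $\theta_q$ gives one matching $m$ with $m$. ∎

## 4. The lattice $K^0$ and its symmetries

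### 4.1. The lattice

We choose elements $\beta_j\in F_jK$ without constant term, whose top terms reduce to generators of $\bar H$. For $j$ a power of $2$ with $j\le\ell$, put $\beta_j=\binom\beta j$. For $i\in E\setminus E_0$, in increasing order, let $\beta_{2i}$ lift half the square of the top term of $\beta_i$, and put
$$\beta_{2i-1}=\beta_i^2-2\beta_{2i}.\tag{4.1}$$
By (2.1) and Lemma 2.1, the top term of $\beta_{2i-1}$ is a generator. For the remaining generators take any lifts; for $\mathrm{Spin}(N)$ take the $\tilde\sigma$ and $\tilde\tau$.

Define $u_1=\beta/\ell$, define $u_{2i-1}=\beta_{2i}$ for $i\in E\setminus E_0$, and put $u_m=\beta_m$ for the remaining generators. The subscripts run over the exponents, with multiplicity. Set $K^0=K[u_1]$.

**Proposition 4.1.** *The ring $K^0$ is polynomial on the $u_m$, and is an order. The subspace $F_d\bar K^0$ is spanned by the monomials of weight $\le d$, where $u_m$ has weight $m$.*

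*Proof.* By (4.1) the $u_m$ generate $K^0$. Their number is the transcendence degree of $R$, so they are independent. Since $u_1$ is primitive, $K^0$ is a bialgebra.

We claim that $K^0=\bigcap_d(K+R_{>d})$, which shows that $K^0$ is $e$-stable. The right side is a ring containing $K$. It contains $u_1$, because $\beta_\ell\in-u_1+u_1^2\mathbb Z_2[u_1]$ generates $\mathbb Z_2[[u_1]]$ topologically. Conversely, an element of $R_{>d}$ involves only monomials in the $u_m$ of length greater than $d/h$. So an element of the right side has integral coefficients.

Next, let $H^0$ be the graded order of top terms of $K^0$. The top term of $\beta_1$ lies in $2H^0$. If the top term of $\beta_i$ does, then so does that of $\beta_{2i}$. For $i\notin E_0$ so does that of $\beta_{2i-1}$, since $\beta_{2i-1}\equiv\beta_i^2$ mod $2$. By induction,
$$u_m\in F_mK^0+2F_{m+1}K^0.\tag{4.2}$$
Hence the monomials of weight $\le d$ lie in $F_d\bar K^0$. They are independent, and there are $\dim R_{\le d}$ of them. ∎

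### 4.2. The shift

**Proposition 4.2.** *There is a bijection $S:M\setminus E_0\to M$ with the following properties.*

1. *If $\kappa\in W$, then $\kappa\circ S^{-1}\in W$. So if $m\notin E_0$ is resolved, then $Sm$ is resolved.*
2. *If all modes are resolved, then $\chi(SI)=\chi(I)$ for $I\subset M\setminus E_0$. So $m\approx m'$ implies $Sm\approx Sm'$ for $m,m'\notin E_0$.*
3. *For $E_8$, the map $S$ is given by*
$$4\mapsto1,\quad 7\mapsto2,\quad 13\cdot2^i\mapsto4\cdot2^i,\quad 8\cdot2^i\mapsto7\cdot2^i,\quad 14\cdot2^i\mapsto13\cdot2^i,$$
*and fixes the other modes.*
4. *For $\mathrm{Spin}(N)$, the map $S$ never raises degree. It lowers the degree of every mode other than $1$ of degree $2^kj$ with $j\le a-3$, provided this degree is not of the form $2^i(a-1)$.*

*Proof.* The exterior generators $\beta_i$, $i\in E$, and the $2^k$-th powers of the other $\beta_j$ form a simple system in $\bar K$ adapted to $F_\bullet\bar K$. In $\bar K^0$ we have $\beta_i=0$ for $i\in E_0$, $\beta_\ell=u_1$, and $\beta_{2i-1}=\beta_i^2$ for $i\in E\setminus E_0$. So the members of this system outside $E_0$ map bijectively onto the elements $u_m^{2^k}$.

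Thus $\bar K^0$ is a quotient of $\bar K$ and carries two increasing filtrations. The quotient filtration has associated graded pair $A=\bar H/(\bar H_i:i\in E_0)$. The filtration $F_\bullet\bar K^0$ has associated graded pair $\bar H^0$. The simple system $(u_m^{2^k})$ is adapted to both. By Lemmas 3.2 and 3.3, the weight system of $A$ is isomorphic to $(M,W,\chi)$.

On the other hand, a maximal filtration of $\bar H$ induces a filtration of $A$. Its associated graded pair is the quotient of $\operatorname{gr}\bar H$ by the $x_i$, $i\in E_0$, and has generators $M\setminus E_0$. Lemma 3.1 now gives $S$, with properties (1) and (2).

The pairs $(\deg m,\deg Sm)$ are the two filtration degrees of the $u_m^{2^k}$. For $E_8$ we read off (3) from $\beta_4=u_1$, $\beta_7=u_1^2$, $\beta_{13}=u_1^4$, $\beta_8=u_7$ and $\beta_{14}=u_{13}$. For $\mathrm{Spin}(N)$, the element $\beta_j$ has weight $j-1$ whenever $2\le j\le2\max E$, and $2\max E\ge a-3$. The other generators keep their degree. This gives (4). ∎

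### 4.3. A family of orders

For $v\in\mathcal O$ with $|2|<|v|\le1$, put
$$L_v=\sum_dv^d\,\mathcal O\cdot F_dK^0,\qquad w_m=v^mu_m .$$
Then $L_v$ is an order. By (4.2) and Proposition 4.1, we have $w_m\in L_v$, the ring $\bar L_v$ is polynomial on the $w_m$, and $F_d\bar L_v$ is spanned by the monomials of weight $\le d$.

A linear functional which kills some $R_{>d}$ is bounded on $L_v$. Since $L_v=\mathcal O[w_m]+\mathfrak m^kL_v$ for every $k$, such a functional is integral on $L_v$ as soon as it is integral on $\mathcal O[w_m]$. Applying this to the coefficients of the monomials in the $w_m$, we find
$$F^d\bar L_v\subset\mathfrak I^{\lceil d/h\rceil},\tag{4.3}$$
where $\mathfrak I$ is the augmentation ideal. So Lemma 3.3 gives a symmetry $\lambda_v$.

Let $m$ be an odd exponent, with $m=17$ for $E_8$ and $m\ge a$ for $\mathrm{Spin}(N)$. Then $2m>h$, and the only modes of degree divisible by $m$ are the $2^im$.

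**Definition 4.3.** A *curve of slope $c$ through $m$* is a ring map $\gamma:R\to\mathbb F[t]$ such that:

- $\gamma(R_d)$ is divisible by $t^{\lceil d/c\rceil}$ for all $d$;
- each $\gamma(w_i)$ lies in $\mathcal O[t]$ and reduces to a scalar multiple of $t$;
- this scalar is $0$ for $i<m$ and $1$ for $i=m$.

**Lemma 4.4.** *If such a curve exists, then $\deg\lambda_v(2^im)\le2^ic$ for all $i\ge0$.*

*Proof.* The curve reduces to a map $\bar\gamma:\bar L_v\to\mathbb F_2[t]$. It sends $F_d$ to polynomials of degree $\le d/m$, and $F^d$ to polynomials of order $\ge d/c$.

Lift the generators of the bigraded algebra to elements $y_\mu\in F_{\deg\mu}\cap F^{\deg\lambda_v\mu}$. Since $\bar\gamma(w_m^{2^i})=t^{2^i}$, some square-free monomial in the $y_\mu$ of degree $2^im$ has an image of degree $2^i$. Each of its factors must have degree divisible by $m$, so it is the single element $y_{2^im}$. Now compare the order of its image with its degree. ∎

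**Lemma 4.5.** *For $v=1$, the map $\gamma(y)=\rho(y)(2^st)$ is a curve of slope $1$ through $2^s+1$.*

*Proof.* For $0<i<2^{s+1}$ we have
$$\binom{2^st}{i}=\frac{2^st}{i}\prod_{k=1}^{i-1}\Bigl(\frac{2^st}k-1\Bigr).$$
This is integral. It reduces to $t$ if $i=2^s$ and to $0$ otherwise. Also $\gamma(u_1)=2^st/\ell$, and the other $u_i$ with $i\le2^s$ have degree less than $2^s$. So we need only show that the coefficient of $\binom t{2^s}$ in $\rho(u_{2^s+1})$ is odd. For $\mathrm{Spin}(N)$ this follows from (2.3), because $\rho(\mathbf g)=(1+Y)^t$.

For $E_8$, let $y$ be the degree $16$ term of $\beta_{17}$. Replacing $b_{17}$ by another generator changes $\rho(\beta_{17})$ by a combination of products of elements of $K$, which $\bar\gamma$ kills, so we may assume that $\beta_{17}$ lifts the primitive class $b_{17}$. By (2.1), $2y\in b_8^2+2H_{16}$. Now $\rho(b_8^2)$ is twice an odd multiple of $t^{16}/16!$. Also $\rho(H_{16})$ consists of even multiples, since $H_{16}$ is decomposable. So $\rho(y)$ is an odd multiple. The coefficient of $t^{16}/16!$ in $\binom t{17}$ is $-8$, and the claim follows. ∎

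### 4.4. A criterion

**Proposition 4.6.** *The symmetry $\lambda_1$ sends $2^i(2^s+1)$ to a mode of degree $2^i$. If all modes are resolved and equivalent, then $e$ is $0$ or $1$ on $R_{>0}$.*

*Proof.* Put $m=2^s+1$ and $u=u_m$. Let $\varepsilon_k:\bar K^0\to\mathbb F_2$ be the coefficient of $t^k$ in the curve of Lemma 4.5. It kills $F^{k+1}$ and $F_{km-1}$, and $\varepsilon_k(u^k)=1$.

The space $F^1/F^2$ is a line. After subtracting multiples of $u$ from the generators of larger weight, we may therefore assume that all generators other than $u$ lie in $F^2$. Since $h<2m$, it follows that
$$\bar K^0=F^{k+1}+F_{km-1}+\mathbb F_2u^k .$$
So the bigraded algebra vanishes in bidegree $(d,k)$ for $d>km$. With Lemma 4.4, this proves the first claim.

It also follows that $\ker\varepsilon_k=F^{k+1}+F_{km-1}$ is $e$-stable, and that the quotient is the component of bidegree $(km,k)$. This line is spanned by $x_{I_k}$, where $I_k$ consists of the modes $2^im$ for which $2^i$ occurs in the binary expansion of $k$. Hence $\varepsilon_k\circ e=\chi(I_k)\,\varepsilon_k$.

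Define $e_k\in\mathbb Q_2$ by $\rho(e\beta^k)=e_kt^k$. The lowest term of $u^k$ is a unit times $(\beta/2^s)^k$, so $e_k\equiv\chi(I_k)$ mod $2$. On the other hand,
$$\tfrac12(\beta^{k+1}-\beta^k)=\beta^{k-1}\tbinom\beta2\in K .$$
Applying $\rho\circ e$ and setting $t=1$ gives $e_{k+1}\equiv e_k$ mod $2$ for all $k\ge1$.

If all modes are equivalent, then $\chi(I)$ depends only on $|I|$. Every positive integer occurs as some $|I_k|$, so $\chi$ is constant on non-empty sets. Thus $e$ has rank zero in all positive degrees, or full rank in all of them. ∎

## 5. Computation of the weight system for $E_8$

**Lemma 5.1.** *The following permutations are symmetries. Here the products run over $i\ge0$, and $2^i[\cdots]$ multiplies every entry by $2^i$.*
$$\pi_4=(1\ 4)(2\ 8)(7\ 13)(11\ 14)\prod_i2^i\bigl[(16\ 19)(17\ 23)(22\ 28)(26\ 29)\bigr],$$
$$\pi_8=(1\ 8)(7\ 14)\prod_i2^i\bigl[(16\ 23)(22\ 29)\bigr].$$

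*Proof.* Use the simple system formed by $b_1,b_2,b_4,b_7,b_8,b_{11},b_{13},b_{14}$ and the $2^i$-th powers of the given basis of $P$. Comparison with $\mathbb{CP}^\infty$ shows that $\theta_4$ and $\theta_8$ fix $b_1,b_2,b_4,b_8$, except that
$$\theta_4b_4=b_4+b_1,\qquad\theta_4b_8=b_8+b_1b_4+b_2,\qquad\theta_8b_8=b_8+b_1 .$$

Let $U$ be the Steenrod module dual to $\langle x,x^2,x^4,x^8\rangle\subset\mathbb F_2[x]/(x^9)$. On $U$, the operation $\theta_4$ adds the first basis vector to the third and the second to the fourth. The operation $\theta_8$ adds the first to the fourth.

By our choice of $b_{14}$, the positive Steenrod operations send it to primitives. Section 2.2 then shows that $\langle b_7,b_{11},b_{13},b_{14}\rangle$ and $P'=\langle b_{11}^2,b_{13}^2,b_{14}^2,b_{29}\rangle$ are shifts of the contragredient of $U$, and that $P/P'$ is a shift of $U$. The only possible cross term in $P$ goes from degree $23$ to degree $22$. It does not occur in $\theta_4$ or $\theta_8$, which lower degree by multiples of $3$ and $7$.

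So $\theta_q$ is an involution, for $q=4,8$. It fixes the generators which are not the larger member of a listed transposition. For each listed $(m\ m')$ with $m<m'$, the leading term of $\theta_qx_{m'}$ is $x_m$. Apply Lemma 3.4 with $\kappa=\kappa'=\deg$, using the elements $x_{m'}$ and $\theta_qx_{m'}$ and the generators fixed by $\pi_q$. ∎

**Lemma 5.2.** *If $\Omega\subset M$ contains $1$, is closed under $S$, and is stable under $\pi_4,\pi_8,\lambda_1$, then $\Omega=M$.*

*Proof.* The orbits of $\langle\pi_4,\pi_8\rangle$ are
$$\{1,2,4,8\},\quad\{7,11,13,14\},\quad2^i\{16,17,19,23\},\quad2^i\{22,26,28,29\}.$$
Since $\lambda_1(17\cdot2^i)=2^i$, the set $\Omega$ contains $2^{i+4}$ whenever it contains $2^i$. So it contains all powers of $2$. Applying $S$, it contains all $7\cdot2^i$. It therefore meets every orbit. ∎

**Proposition 5.3.** *For $E_8$, all modes are resolved and equivalent.*

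*Proof.* By Proposition 4.2, the function $f=\deg\circ S^{-3}-4\deg$ lies in $W$. We have $f(1)=14-4$ and $f(2)=26-8$. Moreover $f=-3\deg$ on the fixed points of $S$, and $f=0$ elsewhere. Hence
$$f-f\circ S^{-1}=10\,\delta_1+18\,\delta_2\in W .$$
Subtracting its image under $\pi_8$ gives $\delta_1-\delta_8\in W$. Composing twice with $S^{-1}$ gives $\delta_2\in W$, and so $\delta_1\in W$. By Lemma 5.2, all modes are resolved.

Next we find one transposition. Fix a maximal filtration. In $\operatorname{gr}\bar H$ the $x_I$ have distinct bidegrees, so the $x_m$ are primitive with square zero. The operation $Sq^2$ is a derivation and a coderivation, and it commutes with $e$. Fix $d\ge2$, and take the part of $Sq^2$ on $\bar H_{\le d}$ which changes weight by the least amount. This is a non-zero homogeneous operator on $\operatorname{gr}\bar H_{\le d}$ with the same three properties.

Such an operator sends one generator $x_{m+1}$ to $x_m$ and kills the others. So $\chi(I\cup\{m\})=\chi(I\cup\{m+1\})$ for all $I$ avoiding $m$ and $m+1$ for which the total degree is at most $d$. There are only six pairs of consecutive modes, so one pair works for every $d$. Thus $m\approx m+1$ for some $m\in\{1,7,13,16,22,28\}$.

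In each case we deduce $1\approx2$.

- If $7\approx8$, then $S$ gives $2\approx7$. So $2\approx8$, and $\pi_8$ gives $2\approx1$.
- If $13\approx14$, then $S^2$ gives $1\approx4$. Then $\pi_8$ gives $8\approx4$, and $\pi_4$ gives $2\approx1$.
- If $16\approx17$, then $S$ and $S^2$ give $14\approx17\approx13$.
- If $22\approx23$, then $\pi_8$ gives $16\approx29$, and $S$ and $S^2$ give $14\approx29\approx13$.
- If $28\approx29$, then $S^2$ and $S^3$ give $8\approx29\approx7$.

Let $\Omega$ be the class of $1$. Applying $\pi_4$ and $\pi_8$ to $1\approx2$, we see that $\Omega$ contains $1,2,4,8$ and is stable under both. It is closed under $S$, because $S4=1$. In particular it contains $7$ and $14$.

Applying $\lambda_1^{-1}$ to $1\approx4$ gives $17\approx68$. Applying $\pi_4$, $\pi_8$ and $S$ in turn gives $14\approx56$. So $\Omega$ contains $S^2(56)=16$, and hence $17$. The classes $\lambda_1^{-1}\Omega$ and $\Omega$ therefore meet, and so coincide. Lemma 5.2 gives $\Omega=M$. ∎

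## 6. Computation of the weight system for $\mathrm{Spin}(N)$

Recall from (2.2) that $a\ge18$, and that none of $a-1,a,a+1,a+2$ is a power of $2$.

### 6.1. The Steenrod permutations

Let $J$ be $[1,n-1]$ or $[a,N-1]$. Put $\varphi=x+x^q$ and work modulo the powers of $x$ beyond $J$. For $j\in J$, let $\pi_q(j)$ be the least degree of an element of
$$\varphi^j+\langle\varphi^i:i\in J,\ i<j\rangle .$$
This defines a permutation of $J$ which preserves residues mod $q-1$. Its inverse sends $\nu$ to the least $j$ for which $\langle\varphi^i:i\le j\rangle$ contains an element of degree exactly $\nu$. We let $\pi_q$ act on each block through the subscripts. Two indices are *linked* if some $\pi_q$ sends one to the other.

**Lemma 6.1.** *The modes can be labelled by the elements of the blocks so that every $\pi_q$ is a symmetry. Moreover, the mode $1$ is resolved, and $(1\ 2)$ is a symmetry.*

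*Proof.* In each block, choose elements realizing the minima in the definition of $\pi_q$, and take the dual basis. This gives elements $y_m$ with lowest term $x_{\pi_qm}$ such that $\theta_qy_m$ has lowest term $x_m$. To apply Lemma 3.4 we need an injective weight function.

For $N$ odd, the degree is injective. For $N$ even, the last element of $B_{i-1}$ and the first element of $B_i$ both have degree $2^i(a-1)$. We separate them as follows. The decreasing degree filtration, transported by $\theta_2$, induces a filtration of the pair $\bar H$ with weights $\kappa_0=\deg\circ\pi_2^{-1}$. Since $a$ is not a power of $2$, we have $\pi_2(a)\ne a$, so $\kappa_0$ separates each of these coincidences. For small $\epsilon>0$, the weight $\kappa=\deg+\epsilon\kappa_0$ is injective and orders each block by degree. Lemma 3.4 now shows that $\pi_q$ is a symmetry.

The Hopf ideal $(\sigma_1)$ has square zero, and it is $e$-stable by the proof of Proposition 4.2. It therefore defines a filtration with weights $\delta_1$, so $1$ is resolved.

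Finally, apply Lemma 3.4 with $q=2$ and $\kappa'=\kappa+\frac32\delta_1$. This interchanges $x$ and $x^2$ in the order used to measure degree on $B_{-1}$, and changes nothing else. So the resulting symmetry $\pi'$ is $\pi_2$ or $(1\ 2)\pi_2$. As $\varphi=x+x^2$, we have $\pi_2(1)=2$ and $\pi'(1)=1$. Hence $\pi'\pi_2^{-1}=(1\ 2)$. ∎

Let $\mu_0$ be the largest index in $[a,N-1]$ congruent to $2$ mod $4$.

**Lemma 6.2.** *In $[1,n-1]$, every index $\ge a-2$ is linked to a smaller one. In $[a,N-1]$ the following hold.*

1. *$\mu_0$ is linked to an odd index $\nu$ with $a<\nu\le N-4$.*
2. *If $a$ is odd, it is linked to an even index $\ge a+3$.*
3. *Every odd index $\nu\ge N-3$ is linked to a smaller index which is odd or $\ge a+3$.*
4. *Every even index $\mu\le a+2$ is linked to a larger one.*

*Proof.* In $[1,n-1]$, an even index is the image of its half under $\pi_2$. We treat the odd indices $\nu\ge a-2$ of this interval together with (3).

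In both situations $\max J-\nu\le2$, and $\nu+1$ is not a power of $2$. Let $2^k$ be the largest power of $2$ dividing $\nu+1$. If $x^\nu$ occurs in $\varphi^j$, then $j\equiv-1$ mod $2^k$, as one sees by extracting square roots repeatedly. It does occur for $j=\nu-2^k(q-1)$, since the binary expansion of this $j$ contains $2^k$.

If $k\le2$, take $q=4$. This $j$ lies in $J$, and $\nu$ is the last index in its residue class mod $3$. So $\pi_4^{-1}(\nu)$ is the least $j$ for which $x^\nu$ occurs in $\varphi^j$. It is odd and less than $\nu$.

If $k\ge3$, take $q=2$. Again $j=\nu-2^k$ lies in $J$, because $2^k\le(\nu+1)/3$. Now
$$\varphi^{\nu-1}=x^{\nu-1}+x^{\nu+1},\qquad\varphi^{\nu-2}=x^{\nu-2}+x^{\nu-1}+x^{\nu+2}$$
modulo $x^{\nu+3}$. Using these we can cancel $x^{\nu+1}$ and $x^{\nu+2}$ from $\varphi^j$ without affecting $x^\nu$. So $\pi_2^{-1}(\nu)<\nu$.

In the situation of (3), the number $(\nu+1)/2\in\{a-1,a\}$ is divisible by $4$. Hence every $j\ge a$ with $j\equiv-1$ mod $4$ is at least $a+2$. So $\pi_2^{-1}(\nu)\ge a+2$, with equality only if it is odd. This proves (3).

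For (1), choose $q$ with $q\le\mu_0-a<2q$; then $q\ge8$. The residue class of $\mu_0$ in $J$ consists of $\mu_0$, $\mu_0-q+1$ and possibly $\mu_0-2q+2$. The last of these is divisible by $4$, so the corresponding power of $\varphi$ does not contain $x^{\mu_0}$. Hence $\pi_q(\mu_0-q+1)=\mu_0$.

For (2), choose $q\le n<2q$. Since $n+1\ne2q$, the residue class of $a$ is $\{a,a+q-1\}$. So $\pi_q(a)=a+q-1$.

For (4), put $d=\mu-a\le2$ and $c=2^s-a\ge3$. Suppose $\pi_2(\mu)\le\mu$. Then there are polynomials $A$ of degree $d$ and $B$ of degree $\le d$ with
$$(1+x)^aA(\varphi)\equiv B(x)\pmod{x^n}.$$
If $c\ge5$, reduce mod $x^{2^{s-1}}$. The left side becomes a polynomial of degree $a-2^{s-1}+2d$, which is less than $2^{s-1}$ and greater than $d$. This is impossible. If $c\le4$, multiplying by $(1+x)^c$ gives the equality $A(\varphi)=(1+x)^cB(x)$. But the left side vanishes at $x=1$ to order at most $2$, which is again impossible. ∎

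### 6.2. The symmetries $\lambda_v$

**Lemma 6.3.** *Let $\mu$ be even with $a+3\le\mu\le N-1$. Write $\mu-2=2^rj$ with $j$ odd, and suppose $j\ge3$. Then there is a symmetry $\lambda$ such that:*

1. *$\deg\lambda(\tau_\mu^{2^i})<2^i(a-1)$ for all $i\ge0$;*
2. *if $\mu=\mu_0$, then $\deg\lambda(\tau_\mu^{2^i})<2^{i-1}(a-1)$ for all $i\ge0$;*
3. *$\deg\lambda^{-1}(1)\le a-3$.*

*Proof.* Choose $\mathbb F$ and $v$ with $\operatorname{val}(2)=2^{r+3}$ and $\operatorname{val}(v)=9$. We take $\lambda=\lambda_v$.

Put $Y=vy$, so that $x=\log(1+vy)$. The valuation $9i-\operatorname{val}(i)$ of the coefficient of $y^i$ is least exactly for $i=2^r$. The quantity $16i-\operatorname{val}(i)$ is also minimized at $i=2^r$. Let $\hat x$ be the multiple of $x$ whose coefficient of $y^{2^r}$ is $1$. It follows that $\hat x\equiv y^{2^r}$ mod $\mathfrak m$, and that
$$\operatorname{val}\bigl([y^i]\,\hat x^k\bigr)\ge7(2^rk-i).\tag{6.1}$$

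Put $D=\mu-2\ge a+1$ and $f=\hat x^j/v=\sum c_iy^i$. Let $\partial:R\to\mathbb F$ be the derivation at the augmentation with $\partial\mathbf g=f$. It vanishes in all degrees other than $j$. By (2.3),
$$\partial(v^i\tilde\sigma_i)=c_i,\qquad\partial(v^i\tilde\tau_{i+1})=\pm(2c_i+vc_{i-1})\quad(i>n),$$
and the term $vc_{i-1}$ is absent for $i=n$.

We have $\operatorname{val}c_i\ge-9$, with equality only for $i=D$. By (6.1), $\operatorname{val}c_i\ge12$ for $i\le a-2$, and $\operatorname{val}c_{a-1}\ge5$. For $i\in E\setminus E_0$, the element $vw_{2i-1}=v^{2i}\beta_{2i}$ is an integral polynomial without constant term in the $v^k\tilde\sigma_k$ with $k\le a-2$. Also $\partial w_1=0$. Hence $\partial w_{\mu-1}$ is a unit, and $\partial$ sends all the other generators into $\mathfrak m$.

Define $\gamma(w_m)=t\,\partial w_m$. For a primitive generator $p$ of $R$ we have $\gamma(p)\equiv t\,\partial p$ mod $t^2$. So $\gamma$ is a curve through $\mu-1$ of slope $\max(j,h/2)\le a-\frac32$. Lemma 4.4 gives (1).

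For (2), define instead $\gamma(\mathbf g)=\exp(tf)$. Here $D\ge N-6\ge29$ and $2^r\le D/3$. For $k\ge2$ and $i\le N-2$, the coefficient of $y^i$ in $f^k/k!$ has valuation at least
$$7\bigl((k-1)D-4\bigr)-9k-2^{r+3}(k-1)\ \ge\ (k-1)\Bigl(\tfrac{13}3D-9\Bigr)-37\ >\ 9 .$$
So again $\gamma(w_m)\equiv t\,\partial w_m$ mod $\mathfrak m$. This curve has slope $j$. Since $4$ divides $D$, we have $j\le(N-3)/4<(a-1)/2$, and Lemma 4.4 gives (2).

For (3), let $\partial_1$ be the derivation with $\partial_1\mathbf g$ a multiple of $x$, scaled to be integral on $L_v$ and non-zero on $\bar L_v$. It spans the dual of $F^1/F^2$. So $\deg\lambda^{-1}(1)$ is the least $d$ for which $\partial_1$ is non-zero on $F_d\bar L_v$.

Suppose this $d$ exceeds $a-3$. Since $2^r\le a-3$, the value of $\partial_1$ on $v^{2^r}\tilde\sigma_{2^r}$ lies in $\mathfrak m$. This value is the largest coefficient of $\partial_1\mathbf g$ as a series in $y$. By (2.3), $\partial_1$ then sends all the generators of weight $\ge a-2$ into $\mathfrak m$. So it vanishes on $\bar L_v$, a contradiction. ∎

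The only even $\mu$ in this range with $j=1$ is $\mu_1=2^s+2$. It is covered by Proposition 4.6.

### 6.3. Conclusion of the computation

Let $\mathcal C=\{S^{-k}(1):k\ge0\}$, which we call the *chain*. Since $S$ is injective and never raises degree, every mode outside $\mathcal C$ is periodic under $S$. So $\mathcal C$ contains every mode whose degree is lowered by $S$. By Proposition 4.2, it contains:

- the modes of degree $\le a-3$;
- the modes whose degree is a power of $2$;
- the modes $\tau_\nu^{2^i}$ with $\nu$ odd and $a<\nu\le N-4$.

Call $\Omega\subset M$ *closed* if $1\in\Omega$, if $S(\Omega\setminus\{1\})\subset\Omega$, and if $\pi\Omega=\Omega$ for every symmetry $\pi$ such that $\pi\Omega$ meets $\Omega\cup\mathcal C$. A closed set containing an element of $\mathcal C$ contains all elements of $\mathcal C$ of smaller degree.

**Lemma 6.4.** *The only closed set is $M$.*

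*Proof.* Let $\Omega$ be closed. It is stable under every $\pi_q$, since $\pi_q(1)\in\{1,q\}$ lies in $\mathcal C$. It is stable under the symmetries of Lemma 6.3, by part (3) of that lemma. If $\mu_0=\mu_1$, it is also stable under $\lambda_1$: in that case $\pi_q^{-1}\lambda_1^{-1}(1)\in\mathcal C$ for some $q$, by Lemma 6.2(1).

We show by induction on $i\ge-1$ that $B_i\subset\Omega$. At stage $i$ we may assume that $\Omega$ contains all modes of degree less than $2^i(a-1)$. For $i\ge0$ these modes lie in earlier blocks. For $i=-1$, iterating $\pi_2$ gives $2^{s-1}\in\Omega$, which suffices.

By Lemma 6.3(2), or by Proposition 4.6 if $\mu_0=\mu_1$, the mode $\tau_{\mu_0}^{2^{i+1}}$ is sent below degree $2^i(a-1)$. So it lies in $\Omega$. By Lemma 6.2(1), $\Omega$ contains an element of $\mathcal C$ of degree at least $2^{i+1}a$. Therefore $B_i\cap\mathcal C\subset\Omega$. For $i=-1$, the first statement of Lemma 6.2 completes the step.

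Now let $i\ge0$. By Lemma 6.3(1), $\Omega$ contains $\tau_\mu^{2^i}$ for all even $\mu\ge a+3$ other than $\mu_1$.

At this point in the stage $i=0$, at most five modes of degree $\le h$ lie outside $\Omega$, namely the $\tau_\mu$ with $\mu=a,\ a+1,\ a+2,\ 2a-3,\ \mu_1$. On the other hand, $\Omega$ contains at least eight modes of odd degree $\le a-3$. These are represented by indecomposable elements of $\bar L_1$, so by (4.3) the symmetry $\lambda_1$ sends them to modes of degree $\le h$. Hence $\lambda_1\Omega$ meets $\Omega$, and $\lambda_1\Omega=\Omega$.

At every stage, Proposition 4.6 now gives $\tau_{\mu_1}^{2^i}\in\Omega$. The remaining indices are supplied by Lemma 6.2: first $a$, if it is odd, by (2); then the odd indices $\ge N-3$, in increasing order, by (3); and finally the even indices $\le a+2$, in decreasing order, by (4). ∎

**Proposition 6.5.** *For $\mathrm{Spin}(N)$ satisfying (2.2), all modes are resolved and equivalent.*

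*Proof.* The set of resolved modes is closed, by Lemma 6.1 and Proposition 4.2. So it is $M$.

Let $\Omega$ be the equivalence class of $1$. It contains $2$ by Lemma 6.1, and $S2=1$. So $S(\Omega\setminus\{1\})\subset\Omega$. It follows that $\Omega\cap\mathcal C$ is an initial segment of the chain. Since the other modes are periodic, at most one mode outside $\Omega$ is sent into $\Omega$ by $S$.

Let $\pi$ be a symmetry with $\pi\Omega\neq\Omega$. Then $\pi\Omega$ is a class with at least two elements, disjoint from $\Omega$. Suppose it contains an element of $\mathcal C$. Apply $S$ repeatedly to this element and to a second element of the class. The two remain distinct and equivalent, so they enter $\Omega$ at the same step. This contradicts the previous paragraph.

Hence $\Omega$ is closed, and $\Omega=M$ by Lemma 6.4. ∎

## 7. Proof of the main theorem

*Proof of Theorem 1.1.* Let $f$ be a self-map of $\Sigma^\infty\Omega G_{(2)}$ which is an isomorphism on the bottom homology group. Extend $f_*$ by the identity on $R_0$. It preserves degree, preserves $K$, and commutes with the Steenrod operations.

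Each $F_dK$ is a finitely generated $\mathbb Z_2$-module. So the powers $f_*^{\,k!}$ converge in each degree to an admissible idempotent $e$, and $e\beta=\beta$. By Propositions 5.3 and 6.5, all modes are resolved and equivalent. By Proposition 4.6, $e=1$. Hence $f_*$ is invertible on mod $2$ homology, and $f$ is an equivalence.

If $\Sigma^\infty\Omega G_{(2)}\simeq A\vee B$, apply this to the projection onto the summand containing the bottom homology class. The other summand is then contractible. Finally, the homology of $\Omega G$ is free, so a non-trivial integral splitting would remain non-trivial at $2$. ∎
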